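\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dgD}{\mathcal{D}}
\newcommand{\Ho}{\mathrm{H}^0}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}[1]{\mathrm{Mod}(#1)}
\newcommand{\SF}[1]{\mathrm{SF}(#1)}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cE}{\mathbf{E}}
\newcommand{\cG}{\mathbf{G}}
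\newcommand{\cN}{\mathbf{N}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cT}{\mathbf{T}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fY}{\mathsf{Y}}

\begin{document}

\title[A short proof of the uniqueness of dg enhancements]{A short proof of the uniqueness of dg enhancements for the derived category of a Grothendieck category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Canonaco and Stellari proved that, over any commutative ring, all dg enhancements of the derived category of a Grothendieck category are quasi-equivalent. We give a short proof of this theorem. The main step is to check on representable modules that two coproduct-preserving cohomological functors agree. Well generation, dg quotients and derived versions of the Gabriel--Popescu theorem are not needed. The same argument yields their uniqueness theorem for the subcategory of compact objects.
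\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{dg enhancement} of a triangulated category $\cT$ is a pretriangulated dg category $\cC$ together with an exact equivalence between its homotopy category $\Ho(\cC)$ and $\cT$. In passing from $\cC$ to $\cT$ one keeps only the cohomology of the complexes of morphisms, and it is natural to ask when $\cC$ can be recovered. One says that $\cT$ has a \emph{unique enhancement} if it has one and the dg categories underlying any two are joined by a chain of quasi-equivalences.

Uniqueness fails in general \cite{DS}. Bondal, Larsen and Lunts \cite{BLL} conjectured that it holds for the derived categories of projective geometry, and Lunts and Orlov \cite{LO} proved their conjecture. Canonaco and Stellari then treated all \emph{Grothendieck categories}, that is, all cocomplete abelian categories with exact filtered colimits and a generator.

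\begin{thmInt}[\cite{CS}, Theorem A]\label{thm:A}
For every Grothendieck category $\cG$, the unbounded derived category $\D(\cG)$ has a unique enhancement.
\end{thmInt}

This covers, for instance, quasi-coherent sheaves on an algebraic stack and twisted quasi-coherent sheaves on a scheme (see \cite[Section 5.2]{CS}). The purpose of this paper is to give a short and elementary proof of Theorem~\ref{thm:A}, in the same generality. With one more page, the method also gives the companion result for the subcategory $\D(\cG)^c$ of compact objects, which is applied to perfect complexes in \cite[Section 6.3]{CS}.

\begin{thmInt}[\cite{CS}, Theorem B]\label{thm:B}
Suppose that the Grothendieck category $\cG$ is generated by a small set $\cA$ of objects with the following properties:
\begin{enumerate}
\item finite coproducts of objects of $\cA$ lie in $\cA$;
\item the objects of $\cA$ are noetherian;
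\item the kernel of an epimorphism of $\cG$ between objects of $\cA$ lies in $\cA$;
\item each $A\in\cA$ admits an integer $N(A)>0$ with $\D(\cG)(A,A'[N(A)])=0$ for all $A'\in\cA$.
\end{enumerate}
Then the enhancement of $\D(\cG)^c$ is unique.
\end{thmInt}

\subsection*{The strategy of the proof}

Fix a small set $\cA$ of generators of $\cG$, viewed as a full subcategory. For Theorem~\ref{thm:A} a single generator $U$ will do, and then $\Mod{\cA}$ is the category of right modules over the ring $\cG(U,U)$. By the classical Gabriel--Popescu theorem, the functor $X\mapsto\cG(-,X)|_{\cA}$ has an exact left adjoint $\fL\colon\Mod{\cA}\to\cG$, which one may think of as sheafification. Every triangulated category $\cT$ containing $\cA$ as a full subcategory therefore carries a cohomological functor
\[
\fH_{\cT}\colon\cT\lto\cG,\qquad \fH_{\cT}(X):=\fL\bigl(\cT(-,X)|_{\cA}\bigr).
\]
For $\cT=\D(\cG)$ this is the usual $H^0$, just as the cohomology sheaves of a complex are the sheafifications of its hypercohomology presheaves. In particular it preserves coproducts, even though the functors $\cT(A,-)$ need not. This fact can replace the compactness of the generators in the usual argument of derived Morita theory.

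To be precise, let $\dgD(\cA)$ be the derived category of $\Mod{\cA}$, enhanced by the dg category $\SF{\cA}$ of semi-free complexes. Consider its full subcategories
\begin{align*}
\cN&:=\{N: \fL(H^n(N))=0\text{ for all }n\in\ZZ\},\\
\cN^\perp&:=\{M: \dgD(\cA)(N,M)=0\text{ for all }N\in\cN\},
\end{align*}
and let $\cE\subseteq\SF{\cA}$ be the full dg subcategory on the objects of $\cN^\perp$. It depends only on $\cG$ and $\cA$.

\begin{thmInt}\label{thm:C}
Let $\cC$ be a pretriangulated dg category such that $\cT:=\Ho(\cC)$ has small coproducts and contains $\cA$ as a full subcategory. Assume that:
\begin{itemize}
\item[{\rm (a)}] $\cT(A,A'[n])=0$ for all $A,A'\in\cA$ and $n<0$;
\item[{\rm (b)}] $\fH_{\cT}(A[n])=0$ for all $A\in\cA$ and $n\neq0$;
\item[{\rm (c)}] $\fH_{\cT}$ preserves small coproducts;
\item[{\rm (d)}] if $\fH_{\cT}(X[n])=0$ for all $n\in\ZZ$, then $X\iso0$.
\end{itemize}
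Then there are quasi-equivalences $\cC\leftarrow\cC'\to\cE$.
\end{thmInt}

The dg structure is used to lift $X\mapsto\cT(-,X)|_{\cA}$ to an exact functor $\fR\colon\cT\to\dgD(\cA)$. The rest takes place in triangulated categories. For formal reasons $\fR$ has a left adjoint $\fF$, and the unit of the adjunction gives a morphism
\[
\fL(H^0(M))\lto\fH_{\cT}(\fF(M)).
\]
Both sides are cohomological in $M$ and preserve coproducts. The morphism is invertible on the shifts of representable modules, hence everywhere. It then takes a few lines to see that $\fR$ is fully faithful with essential image $\cN^\perp$. Theorem~\ref{thm:A} follows, because (a)--(d) are evident for the functor $H^0$ on $\D(\cG)$.

\subsection*{Related work}

The use of the Gabriel--Popescu theorem in this problem is due to Lunts and Orlov \cite{LO}. They obtained Theorem~\ref{thm:A}, over a field, when $\cG$ has generators which are compact in $\D(\cG)$. We also take from them the truncation of the dg category of generators in Section~\ref{subsect:quasifun}. That device, like the pattern of the Morita argument, is already found in Keller's work \cite{Ke1}.

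To remove compactness, Canonaco and Stellari \cite{CS} use the well generation of $\D(\cG)$ and Porta's theorem \cite{P} on $\alpha$-continuous derived categories. They compare two exact functors defined on $\dgD(\cA)$ object by object, by means of stupid truncations and of \cite[Proposition 3.4]{LO}, and conclude with the universal property of dg quotients \cite{Dr}. None of these steps occurs here. In particular, we never compare two functors with values in a triangulated category. We only compare functors with values in $\cG$, and a natural transformation between them comes for free. Our Theorem~\ref{thm:C} is different from the auxiliary criterion \cite[Theorem C]{CS}, which we neither use nor reprove.

The closest earlier proofs are those of Antieau \cite{An} and of Genovese and Ramos Gonz\'alez \cite{GR}. The first rests on Lurie's theory of Grothendieck prestable $\infty$-categories \cite[Appendix C]{Lu}. The second is the shortest that we know in the dg setting. It uses the same functor $\fR$ as we do, and deduces Theorem~\ref{thm:A} from a derived Gabriel--Popescu theorem (see \cite[Theorems 3.2.1 and 3.4.2]{GR}, and compare \cite[Theorem C.2.1.6]{Lu}). That theorem states, for a large class of t-structures, that $\fR$ is fully faithful and has a t-exact left adjoint. Its proof is the main work of \cite{GR}, and requires derived injectives, an epi-mono factorization for t-structures and a derived form of a lemma of Mitchell. Thus the plan of embedding an enhancement into $\SF{\cA}$ is not new. What we contribute is the direct proof of Proposition~\ref{prop:key}, which replaces this theory when the generators lie in $\cG$.

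Finally, Canonaco, Neeman and Stellari \cite{CNS1} extended Theorem~\ref{thm:A} to all abelian categories by a different and longer argument; see \cite{CNS2} for recent developments. Our method needs generators and does not reach that generality. Nor does it address strong uniqueness.

\subsection*{Plan of the paper}

Section~\ref{sect:GP} recalls the classical Gabriel--Popescu theorem, with its proof. The functor $\fR$ is constructed in Section~\ref{sect:dg}. Theorem~\ref{thm:C} is proved in Section~\ref{sect:crit} and Theorem~\ref{thm:A} in Section~\ref{sect:Groth}. Up to that point we quote only textbook facts, the most substantial being the existence of semi-free and of K-injective resolutions. Section~\ref{sect:compact} deals with Theorem~\ref{thm:B}.

\subsection*{Notation}

We work over an arbitrary commutative ring $\Bbbk$: categories, dg categories and functors are $\Bbbk$-linear. As in \cite{CS}, a universe is fixed, Hom-spaces are small and coproducts are indexed by small sets (see also Remark~\ref{rmk:size}). We write $\cC(X,X')$ for the morphisms from $X$ to $X'$ in $\cC$. A strictly full triangulated subcategory is \emph{localizing} if it is closed under coproducts, and \emph{thick} if it is closed under direct summands.

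Throughout, $\cG$ is a Grothendieck category and $\cA$ is the full subcategory on a small set of generators. When we say that a category $\cT$ \emph{contains} $\cA$, we mean that a fully faithful functor $\cA\to\cT$ is given, and we omit it from the notation.

\section{Grothendieck categories and modules}\label{sect:GP}

Let $\Mod{\cA}$ be the category of functors $\cA^{\mathrm{op}}\to\Mod{\Bbbk}$ and let $\fY\colon\cA\to\Mod{\cA}$ be the Yoneda embedding. For a category $\cT$ containing $\cA$, put
\[
\fS_{\cT}\colon\cT\lto\Mod{\cA},\qquad\fS_{\cT}(X):=\cT(-,X)|_{\cA},
\]
so that $\fS_{\cT}(A)=\fY(A)$ for $A\in\cA$. Since $\cG$ is cocomplete, $\fS:=\fS_{\cG}$ has a left adjoint $\fL$, namely the colimit-preserving functor with $\fL(\fY(A))=A$. For $\cA=\{U\}$ it is the tensor product with $U$ over $\cG(U,U)$.

We use two standard facts: a Grothendieck category has enough injectives, and \emph{Baer's criterion} holds in it. The latter says that $J$ is injective as soon as, for each member $U$ of a set of generators, every morphism from a subobject of $U$ to $J$ extends to $U$ (see \cite{St}). The proof below is essentially Mitchell's \cite{Mi}; compare also the account in \cite{SP}.

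\begin{prop}[Gabriel--Popescu \cite{GP}]\label{prop:GP}
The counit $\fL\circ\fS\to\id_{\cG}$ is an isomorphism and $\fL$ is exact.
\end{prop}

\begin{proof}
The counit is an isomorphism on finite coproducts of objects of $\cA$. It is an epimorphism on every object, because $\cA$ generates $\cG$.

We claim that, for every submodule $M\subseteq\fS(X)$, the adjoint morphism $\fL(M)\to X$ is a monomorphism. As $\fL$ preserves colimits and filtered colimits in $\cG$ are exact, we may assume that $M$ is finitely generated. Then $M$ is the image of $\fS(f)$ for some $f\colon P\to X$, where $P$ is a finite coproduct of objects of $\cA$. Apply the right exact functor $\fL$ to the exact sequence
\[
\fS(\ker f)\lto\fS(P)\lto M\lto0.
\]
Since $\fL\fS(P)=P$ and $\fL\fS(\ker f)\to\ker f$ is an epimorphism, we get $\fL(M)=P/\ker f$, which proves the claim. The case $M=\fS(X)$ shows that the counit is an isomorphism.

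Let $J\in\cG$ be injective. By the claim for $X=A\in\cA$ and by adjunction, every morphism from a submodule of $\fY(A)$ to $\fS(J)$ extends to $\fY(A)$. So $\fS(J)$ is injective by Baer's criterion, which means that $\cG(\fL(-),J)$ is exact. As $\cG$ has enough injectives, $\fL$ is exact.
\end{proof}

In particular, if $\cT$ is a triangulated category containing $\cA$, then $\fH_{\cT}=\fL\circ\fS_{\cT}$ is cohomological.

\section{Dg categories and dg modules}\label{sect:dg}

\subsection{Semi-free modules}\label{subsect:SF}

Let $\cB$ be a small dg category and $\dgD(\cB)$ the derived category of right dg $\cB$-modules. A dg module $P$ is \emph{semi-free} if it is the union of dg submodules $0=P_0\subseteq P_1\subseteq\cdots$ whose successive quotients are coproducts of shifts of representable modules. Semi-free modules form a pretriangulated dg category $\SF{\cB}$. We write $\Hom$ for the complex of morphisms between two dg modules, and we need the following facts (see \cite[Sections 3 and 4]{Ke1} and \cite[Appendices B and C]{Dr}).
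\begin{itemize}
\item[(S1)] Every dg module receives a surjective quasi-isomorphism from a semi-free one. If $P$ is semi-free, then $\Hom(P,-)$ preserves surjections and acyclicity.
\item[(S2)] The natural functor $\Ho(\SF{\cB})\to\dgD(\cB)$ is an exact equivalence, which we treat as an identification. The representable modules are compact, and no proper localizing subcategory of $\dgD(\cB)$ contains them all.
\item[(S3)] Restriction $\Res$ along a dg functor has a left adjoint dg functor $\Ind$, which extends the given dg functor on representable modules and preserves semi-free modules.
\end{itemize}
Regarding $\cA$ as a dg category in degree $0$, we have $\dgD(\cA)=\D(\Mod{\cA})$ and
\begin{equation}\label{eqn:Yoneda}
\dgD(\cA)(\fY(A),M)=H^0(M)(A).
\end{equation}

Recall also that a dg functor between pretriangulated dg categories induces an exact functor on homotopy categories. If the latter is an equivalence, then the dg functor is a quasi-equivalence, because $H^n(\cC(X,X'))=\Ho(\cC)(X,X'[n])$.

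\subsection{The quasi-functor}\label{subsect:quasifun}

We now lift $\fS_{\cT}$ to the dg level. The construction is standard. We write it as an explicit roof, so that no flatness over $\Bbbk$ is required.

\begin{prop}\label{prop:lift}
Let $\cC$ be a pretriangulated dg category such that $\cT:=\Ho(\cC)$ contains $\cA$ and satisfies {\rm (a)} of Theorem~\ref{thm:C}. Then there are dg functors
\[
\cC\longleftarrow\cC'\lto\SF{\cA},
\]
the left one a quasi-equivalence, such that the induced exact functor $\fR\colon\cT\to\dgD(\cA)$ satisfies $H^0\circ\fR\iso\fS_{\cT}$.
\end{prop}

\begin{proof}
Let $\cB$ be the dg category with the same objects as $\cA$ and with
\[
\cB(A,A'):=\tau_{\le0}\,\cC(A,A')\subseteq\cC(A,A'),
\]
the subcomplex consisting of the negative degrees and of the cocycles of degree $0$. By (a), the projection $\cB\to\Ho(\cB)=\cA$ is a quasi-equivalence. The assignment $X\mapsto M_X:=\cC(-,X)|_{\cB}$ is a dg functor from $\cC$ to dg $\cB$-modules, and $H^0(M_X)=\fS_{\cT}(X)$.

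For each $X$ choose a surjective quasi-isomorphism $q_X\colon P_X\to M_X$ with $P_X$ semi-free. Let $\cC'$ have the same objects as $\cC$, the complexes of morphisms
\[
\cC'(X,X'):=\{(f,g)\in\cC(X,X')\oplus\Hom(P_X,P_{X'}): M_f\circ q_X=q_{X'}\circ g\},
\]
and componentwise composition. By (S1), the projection $\cC'(X,X')\to\cC(X,X')$ is surjective and its kernel $\Hom(P_X,\ker q_{X'})$ is acyclic. So the first projection is a quasi-equivalence $\cC'\to\cC$. The second projection is a dg functor $\cC'\to\SF{\cB}$, and we compose it with $\Ind\colon\SF{\cB}\to\SF{\cA}$.

The unit $P\to\Res(\Ind(P))$ is a quasi-isomorphism if $P$ is representable, since $\cB\to\cA$ is a quasi-equivalence. The same then holds for every semi-free $P$, by induction along its filtration (which splits as a filtration of graded modules) and passage to the union. Hence
\[
H^0(\fR(X))=H^0(\Ind(P_X))\iso H^0(P_X)\iso H^0(M_X)=\fS_{\cT}(X).
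\]
These isomorphisms are natural in $X\in\Ho(\cC')=\cT$, by the definition of $\cC'$.
\end{proof}

\begin{remark}\label{rmk:size}
In Theorems~\ref{thm:A} and~\ref{thm:C} one may also allow the complexes $\cC(X,X')$ to lie in a larger universe, provided that their cohomology is small. It suffices to carry out the above construction in that universe, and to read $\SF{\cA}$ as the dg category of all its semi-free complexes with small cohomology. Such complexes have small semi-free resolutions, so this changes $\SF{\cA}$ and $\cE$ only by a quasi-equivalence.
\end{remark}

\section{A general criterion for uniqueness}\label{sect:crit}

In this section $\cT$ is a triangulated category with coproducts which contains $\cA$, and $\fR\colon\cT\to\dgD(\cA)$ is any exact functor with an isomorphism $H^0\circ\fR\iso\fS_{\cT}$. We treat this isomorphism as an identification.

\subsection{The left adjoint}

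The following is an instance of a well-known formal argument.

\begin{lem}\label{lem:adj}
The functor $\fR$ has a left adjoint $\fF$. For $A\in\cA$ we have $\fF(\fY(A))=A$, and the unit $\eta_{\fY(A)}\colon\fY(A)\to\fR(A)$ induces an isomorphism on $H^0$.
\end{lem}

\begin{proof}
Call $M\in\dgD(\cA)$ \emph{good} if the functor $\dgD(\cA)(M,\fR(-))$ is corepresentable. This means that there are $X\in\cT$ and $\eta\colon M\to\fR(X)$ such that
\begin{equation}\label{eqn:univ}
\cT(X,Z)\lto\dgD(\cA)(M,\fR(Z)),\qquad f\longmapsto\fR(f)\circ\eta,
\end{equation}
is bijective for all $Z\in\cT$. We have to show that every object is good.

By \eqref{eqn:Yoneda} we have $\dgD(\cA)(\fY(A),\fR(Z))=\cT(A,Z)$. So $\fY(A)$ is good, with $X=A$ and with $\eta$ corresponding to $\id_A$. For this $\eta$, the morphism $H^0(\eta)\colon\fY(A)\to\fS_{\cT}(A)=\fY(A)$ is the identity.

Good objects are clearly closed under shifts and coproducts. Let $M_3$ be the cone of a morphism $u\colon M_1\to M_2$ of good objects, with corresponding pairs $(X_1,\eta_1)$ and $(X_2,\eta_2)$. By \eqref{eqn:univ} there is $v\colon X_1\to X_2$ with $\fR(v)\circ\eta_1=\eta_2\circ u$. Let $X_3$ be its cone. Since $\fR$ is exact, we can complete to a morphism of distinguished triangles
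\[
\xymatrix{
M_1\ar[r]^-{u}\ar[d]_{\eta_1}&M_2\ar[r]\ar[d]_{\eta_2}&M_3\ar[r]\ar@{-->}[d]_{\eta_3}&M_1[1]\ar[d]^{\eta_1[1]}\\
\fR(X_1)\ar[r]^-{\fR(v)}&\fR(X_2)\ar[r]&\fR(X_3)\ar[r]&\fR(X_1)[1].
}
\]
The maps \eqref{eqn:univ} for the $\eta_i$ and their shifts form a morphism of long exact sequences, and the five lemma shows that $M_3$ is good. Thus the good objects form a localizing subcategory containing $\fY(\cA)$, and we conclude by (S2).
\end{proof}

Being a left adjoint of an exact functor, $\fF$ preserves coproducts and is exact, in such a way that the unit $\eta$ and the counit $\varepsilon$ commute with shifts (see \cite[Section 8]{Ke2} or \cite[Lemma 5.3.6]{N2}).

\subsection{The proof of Theorem~\ref{thm:C}}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:key}
If $\cT$ satisfies {\rm (b)}, {\rm (c)} and {\rm (d)} of Theorem~\ref{thm:C}, then $\fR$ is fully faithful and its essential image is $\cN^\perp$.
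\end{prop}

\begin{proof}
Write $\fH:=\fH_{\cT}$ and $\fK:=\fL\circ H^0\colon\dgD(\cA)\to\cG$. Then $\fH=\fK\circ\fR$, and $\cN$ consists of the objects all of whose shifts are annihilated by $\fK$. We first show that
\begin{equation}\label{eqn:key}
\fK(\eta_M)\colon\fK(M)\lto\fH(\fF(M))\quad\text{is an isomorphism for all }M\in\dgD(\cA).
\end{equation}
The functors $\fK$ and $\fH\circ\fF$ are cohomological, because $\fL$ is exact. Both preserve coproducts, the second one by (c). So the objects $M$ such that $\fK(\eta_{M[n]})$ is invertible for all $n$ form a localizing subcategory. By (S2) it is enough to check \eqref{eqn:key} on $\fY(A)[n]$. For $n=0$ it holds by Lemma~\ref{lem:adj}. For $n\neq0$ the source is zero, and the target $\fH(A[n])$ is zero by (b).

Now let $X\in\cT$. Applying $\fK$ to the identity $\fR(\varepsilon_X)\circ\eta_{\fR(X)}=\id$ and using \eqref{eqn:key}, we see that $\fH(\varepsilon_X)$ is an isomorphism. The same holds for all shifts of $X$, so $\fH$ annihilates all shifts of the cone of $\varepsilon_X$. By (d), $\varepsilon_X$ is an isomorphism. Hence $\fR$ is fully faithful.

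If $N\in\cN$, then $\fF(N)\iso0$ by \eqref{eqn:key} and (d). By adjunction, $\fR$ takes values in the triangulated subcategory $\cN^\perp$. Conversely, let $M\in\cN^\perp$. The cone of $\eta_M\colon M\to\fR(\fF(M))$ lies in $\cN^\perp$, and it lies in $\cN$ by \eqref{eqn:key}. So it is zero, and $M\iso\fR(\fF(M))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take the roof $\cC\leftarrow\cC'\to\SF{\cA}$ of Proposition~\ref{prop:lift}. By Proposition~\ref{prop:key}, its right leg takes values in $\cE$ and induces an equivalence $\Ho(\cC')\to\Ho(\cE)$. Therefore $\cC'\to\cE$ is a quasi-equivalence.
\end{proof}

\section{The case of the unbounded derived category}\label{sect:Groth}

Every complex over $\cG$ has a quasi-isomorphism to a \emph{K-injective} complex, that is, to a complex $I$ such that morphisms into $I$ are the same in the homotopy category and in $\D(\cG)$ (see \cite[Theorem 5.4]{AJS} or \cite[Tag 079P]{SP}). In particular, the K-injective complexes form an enhancement of $\D(\cG)$. Since coproducts in $\cG$ are exact, $\D(\cG)$ has coproducts, which are computed termwise \cite[Section 1]{BN} and are preserved by $H^0\colon\D(\cG)\to\cG$.

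\begin{lem}\label{lem:H0}
The functor $\fH_{\D(\cG)}$ is isomorphic to $H^0$.
\end{lem}

\begin{proof}
It is enough to compare the two functors on the homotopy category of K-injective complexes. For such a complex $I$ we have $\D(\cG)(-,I)|_{\cA}=H^0(\fS(I))$, where $\fS$ is applied termwise. Proposition~\ref{prop:GP} then gives natural isomorphisms
\[
\fH_{\D(\cG)}(I)=\fL(H^0(\fS(I)))\iso H^0(\fL\fS(I))\iso H^0(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition (a) of Theorem~\ref{thm:C} holds in $\D(\cG)$, as there are no negative extensions between objects of $\cG$. By Lemma~\ref{lem:H0}, conditions (b), (c) and (d) say that an object of $\cA$ has cohomology only in degree $0$, that $H^0$ preserves coproducts, and that acyclic complexes are zero in $\D(\cG)$. So they hold as well.

Let $\cC$ be any enhancement of $\D(\cG)$, and embed $\cA$ in $\Ho(\cC)$ through the given equivalence. Then $\Ho(\cC)$ has coproducts and satisfies (a)--(d). By Theorem~\ref{thm:C}, $\cC$ is joined by quasi-equivalences to the dg category $\cE$, which does not depend on $\cC$.
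\end{proof}

\section{The case of compact objects}\label{sect:compact}

We now assume that $\cA$ satisfies (1)--(4) of Theorem~\ref{thm:B}, and we let $\cP$ be the thick subcategory of $\D(\cG)$ generated by $\cA$. It is essentially small. We use two standard facts about a triangulated category $\cT$ with coproducts. First, idempotents split in $\cT$ \cite[Proposition 3.2]{BN}. Second, suppose that $\cS$ is a \emph{set of compact generators}: a small set of compact objects such that $X\iso0$ whenever $\cT(S,X[n])=0$ for all $S\in\cS$ and $n\in\ZZ$. Then $\cT^c$ is the thick subcategory generated by $\cS$ \cite{N1}.

\subsection{A vanishing lemma}

The resolution built in the next proof is modelled on the one in \cite[Section 6.2]{CS}.

\begin{lem}\label{lem:van}
Let $\cT$ be a triangulated category with a fully faithful exact functor $\cP\to\cT$. Let $A\in\cA$ and $X\in\cT$. If $\fH_{\cT}(X[-j])=0$ for $0\le j<N(A)$, then $\cT(A,X)=0$.
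\end{lem}

\begin{proof}
Given $f\colon A\to X$, let $g_i\colon A_i\to A$ run through the morphisms of $\cA$ with $f\circ g_i=0$. The sequence
\[
\coprod_i\fY(A_i)\lto\fY(A)\lto\fS_{\cT}(X)
\]
is exact. Applying $\fL$ and using $\fH_{\cT}(X)=0$, we find that $\coprod_iA_i\to A$ is an epimorphism of $\cG$. By (2), finitely many summands already map onto $A$. So by (1) there is an epimorphism $g\colon A'\to A$ with $A'\in\cA$ and $f\circ g=0$. Its kernel $B_1$ lies in $\cA$ by (3). The distinguished triangle $B_1\to A'\to A\to B_1[1]$ of $\cP$ shows that $f$ factors as $A\to B_1[1]\to X$.

Repeat the argument with the resulting morphism $B_1\to X[-1]$, and so on. After $N=N(A)$ steps, $f$ factors through a morphism $A\to B_N[N]$ with $B_N\in\cA$. This morphism is zero by (4).
\end{proof}

\begin{cor}\label{cor:compact}
We have $\D(\cG)^c=\cP$.
\end{cor}

\begin{proof}
A morphism from a noetherian object of $\cG$ to a coproduct factors through a finite subcoproduct. By (2), it follows that $\cG(A,-)$ preserves coproducts for $A\in\cA$ and, by Baer's criterion, that coproducts of injectives are injective.

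Fix $A\in\cA$ and put $N=N(A)$. By Lemmas~\ref{lem:H0} and~\ref{lem:van}, $\D(\cG)(A,-)$ annihilates the complexes with cohomology in degrees $<-N$. Hence
\[
\D(\cG)(A,X)\iso\D(\cG)(A,\tau_{\ge-N}X)
\]
for all $X$. The truncation $\tau_{\ge-N}$ preserves coproducts. So, in checking that $\D(\cG)(A,-)$ preserves a coproduct $\coprod_iX_i$, we may assume that each $X_i$ is a complex of injectives in degrees $\ge-N$. Then so is $\coprod_iX_i$. Morphisms into these complexes are computed in the homotopy category, and the assertion follows from the one for $\cG(A,-)$. Thus $A$ is compact.

If $\D(\cG)(A,X[n])=0$ for all $A$ and $n$, then $X$ is acyclic by Lemma~\ref{lem:H0}. Therefore $\cA$ is a set of compact generators of $\D(\cG)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}

An enhancement of $\D(\cG)$ restricts to one of $\D(\cG)^c=\cP$. Let $\cC$ be any enhancement of $\cP$. Passing to a quasi-equivalent full dg subcategory, we may assume that $\cC$ is small. Put $\cT:=\Ho(\SF{\cC})$. The Yoneda dg functor $\cC\to\SF{\cC}$ induces a fully faithful exact functor $\cP\to\cT$, and by (S2) the representable modules form a set of compact generators. The essential image is thick, since idempotents split in $\cP$, and so it equals $\cT^c$.

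We check the hypotheses of Theorem~\ref{thm:C} for $\SF{\cC}$. Conditions (a) and (b) involve only morphisms in $\cP$, so they hold because they hold in $\D(\cG)$. Condition (c) holds because the objects of $\cA$ are compact in $\cT$. For (d), suppose that $\fH_{\cT}(X[n])=0$ for all $n$. Lemma~\ref{lem:van} gives $\cT(A,X[n])=0$ for all $A\in\cA$ and all $n$. Then $\cT(P,X)=0$ for all $P\in\cP$, and so $X\iso0$.

Hence $\SF{\cC}$ is joined to $\cE$ by quasi-equivalences. These restrict to the full dg subcategories of objects which are compact in the respective homotopy categories. It follows that $\cC$ is joined by quasi-equivalences to the full dg subcategory of $\cE$ on the compact objects of $\Ho(\cE)$, which does not depend on $\cC$.\qed

\begin{thebibliography}{99}

\bibitem{AJS} L.\ Alonso Tarr\'{\i}o, A.\ Jerem\'{\i}as L\'opez, M.J.\ Souto Salorio, \emph{Localization in categories of complexes and unbounded resolutions}, Canad.\ J.\ Math.\ {\bf 52} (2000), 225--247.

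\bibitem{An} B.\ Antieau, \emph{On the uniqueness of $\infty$-categorical enhancements of triangulated categories}, arXiv:1812.01526.

\bibitem{BN} M.\ B\"okstedt, A.\ Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math.\ {\bf 86} (1993), 209--234.

\bibitem{BLL} A.\ Bondal, M.\ Larsen, V.\ Lunts, \emph{Grothendieck ring of pretriangulated categories}, Int.\ Math.\ Res.\ Not.\ (2004), no.\ 29, 1461--1495.

\bibitem{CNS1} A.\ Canonaco, A.\ Neeman, P.\ Stellari, \emph{Uniqueness of enhancements for derived and geometric categories}, Forum Math.\ Sigma {\bf 10} (2022), e92, arXiv:2101.04404.

\bibitem{CNS2} A.\ Canonaco, A.\ Neeman, P.\ Stellari, \emph{Metrics on triangulated categories and their enhancements}, arXiv:2607.12865.

\bibitem{CS} A.\ Canonaco, P.\ Stellari, \emph{Uniqueness of dg enhancements for the derived category of a Grothendieck category}, J.\ Eur.\ Math.\ Soc.\ {\bf 20} (2018), 2607--2641. Cited from the revised version of arXiv:1507.05509.

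\bibitem{Dr} V.\ Drinfeld, \emph{DG quotients of DG categories}, J.\ Algebra {\bf 272} (2004), 643--691.

\bibitem{DS} D.\ Dugger, B.\ Shipley, \emph{A curious example of triangulated-equivalent model categories which are not Quillen equivalent}, Algebr.\ Geom.\ Topol.\ {\bf 9} (2009), 135--166.

\bibitem{GR} F.\ Genovese, J.\ Ramos Gonz\'alez, \emph{A derived Gabriel--Popescu theorem for t-structures via derived injectives}, arXiv:2105.02561.

\bibitem{Ke1} B.\ Keller, \emph{Deriving DG categories}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 27} (1994), 63--102.

\bibitem{Ke2} B.\ Keller, \emph{Derived categories and their uses}, in: Handbook of Algebra, Vol.\ 1, North-Holland (1996), 671--701.

\bibitem{LO} V.\ Lunts, D.\ Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J.\ Amer.\ Math.\ Soc.\ {\bf 23} (2010), 853--908.

\bibitem{Lu} J.\ Lurie, \emph{Spectral Algebraic Geometry}, book draft (2018).

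\bibitem{Mi} B.\ Mitchell, \emph{A quick proof of the Gabriel--Popesco theorem}, J.\ Pure Appl.\ Algebra {\bf 20} (1981), 313--315.

\bibitem{N1} A.\ Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 25} (1992), 547--566.

\bibitem{N2} A.\ Neeman, \emph{Triangulated categories}, Annals of Mathematics Studies {\bf 148}, Princeton University Press (2001).

\bibitem{GP} N.\ Popesco, P.\ Gabriel, \emph{Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes}, C.\ R.\ Acad.\ Sci.\ Paris {\bf 258} (1964), 4188--4190.

\bibitem{P} M.\ Porta, \emph{The Popescu--Gabriel theorem for triangulated categories}, Adv.\ Math.\ {\bf 225} (2010), 1669--1715.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks Project}, Chapter ``Injectives'', \url{https://stacks.math.columbia.edu}.

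\bibitem{St} B.\ Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math.\ Wiss.\ {\bf 217}, Springer-Verlag (1975).

\end{thebibliography}

\end{document}
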